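\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fun}{Fun}

\title{Strict and coherent Cartan formulas}
\author{Claude}
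\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Known cochain level proofs of the Cartan formula produce a correcting coboundary.
We determine when this correction can be removed by changing the natural cocycles that represent the Steenrod operations.
For $p=2$ it can always be removed, by a closed formula.
For $p$ odd, the Cartan formula for $\beta^\epsilon P^s$ can be made an identity of simplicial cochains in total degree $n$ exactly when $s=0$ or $n\le 2s+\epsilon+p-3$.
For odd $p$ we also construct, effectively and in every Barratt--Eccles algebra, coherent Cartan coboundaries for any number of factors.
A new term appears at $p$ factors, and we prove that it cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod's first definition of his squares \cite{Ste47} is a formula on cocycles, written with cup-$i$ products.
These cocycles satisfy the Cartan formula
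\[
\Sq^s(ab)=\sum_{i+j=s}\Sq^i(a)\,\Sq^j(b)
\]
only up to a coboundary.
Answering a question of Kapustin, Medina-Mardones made that coboundary explicit \cite{Med20}.
Such corrections are now a regular ingredient of lattice models of topological phases; see \cite{RCWG26} for a recent example.

At an odd prime $p$ the Cartan formulas read
\begin{equation}\label{e:cartan}
\begin{split}
P^s(ab)&=\sum_{i+j=s}P^i(a)\,P^j(b),\\
\beta P^s(ab)&=\sum_{i+j=s}\Big(\beta P^i(a)\,P^j(b)+(-1)^{|a|}P^i(a)\,\beta P^j(b)\Big).
\end{split}
\end{equation}
Kaufmann and Medina-Mardones \cite{KM21} represent these operations by multiples of cocycles $\psi_i(a^{\ot p})$, where $\psi_i$ is their cup-$(p,i)$ product.
With $m=(p-1)/2$, the failure of the Cartan formula for the $\psi_i$ is measured by
\begin{equation}\label{e:defect}
C(i)(a,b)=(-1)^{m|a||b|}\psi_i\big((ab)^{\ot p}\big)
-\sum_{\substack{j+l=i\\ jl\text{ even}}}(-1)^{l|a|}\,\psi_j(a^{\ot p})\,\psi_l(b^{\ot p}).
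\end{equation}
The main theorem of Cantero-Mor\'an and Medina-Mardones \cite{CM23} gives an explicit natural primitive of $C(i)(a,b)$ in every algebra over the Barratt--Eccles operad.
Related effective methods are developed in \cite{BM23,CM24}.

Two questions remain.
Is the correction necessary, or would better representatives make it zero?
When it is necessary, is it compatible with the associativity of the cup product?
We answer both.

A \emph{representative} of a cohomology operation is a function on normalized simplicial cocycles of positive degree that is natural in the simplicial set and induces the operation.
No other condition is imposed.
Let $B$ be the cochain algebra of the classifying space of the group of order $p$.

\begin{theorem}\label{t:total}
For every prime $p$, the total power operation, with the sign normalization of \eqref{e:Psi}, has an explicit representative $\sP(a)\in B\ot\rN^*(X)$ satisfying
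\[
\sP(ab)=\sP(a)\,\sP(b).
\]
For $p=2$ its coefficients are representatives of the Steenrod squares, given by \eqref{e:squares}, for which every Cartan formula is an identity of cochains.
\end{theorem}

For odd $p$ one must still pass from $B$ to its cohomology.
The next theorem gives the exact range in which strictness can be kept.

\begin{theorem}\label{t:range}
Let $p$ be odd.
Call a triple $(s,\epsilon,n)$, with $s\ge0$ and $\epsilon\in\{0,1\}$, \emph{admissible} if
\[
s=0\qquad\text{or}\qquad n\le 2s+\epsilon+p-3.
\]
\begin{enumerate}
\item There is one choice of representatives of all the $P^j$ and $\beta P^j$ such that, for every admissible triple, formula \eqref{e:cartan} for $\beta^\epsilon P^s$ is an identity of cochains whenever $|a|+|b|=n$.
\item For any single triple that is not admissible, no choice of representatives has this property.
\end{enumerate}
\end{theorem}

In terms of the index $i=(n-2s)(p-1)-\epsilon$ of \eqref{e:defect}, the inequality says $i<(p-1)(p-2)$.

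Our last result keeps the products $\psi_i$ and applies to all Barratt--Eccles algebras, as in \cite{CM23}.
A \emph{Cartan tower} (\S\ref{ss:towers}) is a sequence $\zeta^{(k)}(a_1,\dots,a_k)$ in which $\zeta^{(2)}$ corrects the multiplicativity of $\zeta^{(1)}$, the term $\zeta^{(3)}$ corrects the associativity of $\zeta^{(2)}$, and so on.
Its coefficients lie in an $A_\infty$-algebra.
Let $H=\Lambda(u)\ot\F[v]$ be the cohomology algebra of $B$, with basis $w_{2j}=v^j$ and $w_{2j+1}=uv^j$.
Let $H_\infty$ be $H$ with one further operation $\mu_p$, for which $\mu_p(u,\dots,u)=\pm v$ (\S\ref{ss:model}).

\begin{theorem}\label{t:tower}
Let $p$ be odd.
\begin{enumerate}
\item Barratt--Eccles algebras have an explicit natural Cartan tower of infinite height with coefficients in $H_\infty$ and
\[
\zeta^{(1)}(a)=(-1)^{m\binom{|a|}{2}}\sum_i w_i\ot\psi_i(a^{\ot p}).
\]
Up to sign, the coefficient of $w_i$ in $\zeta^{(2)}(a,b)$ is a primitive of $C(i)(a,b)$.
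The first $p-1$ terms form a tower with coefficients in the ordinary algebra $H$.
\item Even for simplicial cochains, there is no natural tower of height $p$ with coefficients in $H$ whose first term represents the total power operation.
\end{enumerate}
\end{theorem}

In the part of the $p$-th equation that belongs to $P^1$, the term contributed by $\mu_p$ represents a nonzero multiple of $\beta a_1\cdots\beta a_p$.
For $p=3$, part (2) says that no choice of Cartan coboundaries is associative up to natural coboundaries.

Several ingredients have earlier sources.
Producing homotopies from explicit contractions is the method of \cite{CM23,BM23}.
Building Steenrod operations from tensor powers of objects of degree one is an idea found in Karoubi's work on noncommutative forms \cite{Kar95}.
The $A_\infty$-algebra $H_\infty$ is known \cite{Mad02,LPWZ09}; what we need is an explicit morphism to it.
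Our obstruction is a restricted Massey product in the sense of Kraines \cite{Kra66}.
It is an unstable form of the known relation $\langle\tau_0,\dots,\tau_0\rangle=\pm\xi_1$ in the dual Steenrod algebra (compare \cite{Koc72} and \cite[Ch.~III]{BMMS86}), and we prove the form that we use.

\subsection*{Outline}
Section~\ref{s:prelim} fixes conventions.
Section~\ref{s:towers} constructs the tower of Theorem~\ref{t:tower}.
Section~\ref{s:total} proves Theorem~\ref{t:total}, and Section~\ref{s:strict} deduces the first part of Theorem~\ref{t:range}.
Both impossibility statements are proved in Section~\ref{s:obstruction}.
A computation for the cyclic group is postponed to Section~\ref{s:postponed}.

\section{Preliminaries}\label{s:prelim}

The ground field is $\F$.
Grading is cohomological, so a chain of dimension $q$ has degree $-q$, and tensor products follow the Koszul rule.
On normalized cochains $\rN^*(X)$ we use $\delta a=a\circ\partial$ and the front face, back face product, without signs.
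Rescaling degree $q$ by $(-1)^{q(q+1)/2}$ identifies this algebra with the convolution algebra $\Hom(\rN_*(X),\F)$, and we do so whenever cochains are paired with chains.

\subsection{Natural operations}\label{ss:natural}

For $n\ge1$, the functor $\rZ^n$ of $n$-cocycles is represented by the Eilenberg--MacLane complex $K_n$, whose set of $q$-simplices is $\rZ^n(\Delta^q)$.
Let $\gamma_n$ be its universal cocycle.
A natural cochain depending on cocycles of degrees $n_1,\dots,n_k$ is the same as a cochain on $K_{n_1}\times\dots\times K_{n_k}$.
By Cartan's theorem \cite{Car55}, the algebra $\rH^*(K_n)$ is generated by the classes $\theta\gamma_n$, with $\theta$ in the Steenrod algebra.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity}-morphisms}

We follow \cite[\S3]{Kel01} and write $\mu_k$ for the operations of an $A_\infty$-algebra.
In the bar construction, the differential of $[y]$ is $[\mu_1y]$, and the length one part of the differential of $[y|y']$ is $(-1)^{|y|}[\mu_2(y,y')]$.
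A morphism is a map of bar constructions; its components $f_k$ have degree $1-k$.
If its domain is a dg algebra, its $k$-th equation is
\begin{multline}\label{e:morphism}
\sum_{i_1+\dots+i_r=k}(-1)^\dagger\mu_r(f_{i_1}\ot\dots\ot f_{i_r})\\
=(-1)^{k-1}f_k\,d+\sum_{j=1}^{k-1}(-1)^{j-1}f_{k-1}(\id^{\ot j-1}\ot\mu_2\ot\id^{\ot k-j-1}),
\end{multline}
where $\dagger=\sum_l(r-l)(i_l-1)$.
Composition is given by
\begin{equation}\label{e:composition}
(f'f)_k=\sum_{i_1+\dots+i_r=k}(-1)^\dagger f'_r(f_{i_1}\ot\dots\ot f_{i_r}).
\end{equation}

Let $T$ be a non-negatively graded $A_\infty$-algebra of finite type and $A$ a dg algebra.
Then $T\hot A$, given in degree $q$ by $\prod_iT^i\ot A^{q-i}$, is an $A_\infty$-algebra: for $k\ge2$, tensor $\mu_k$ with the $k$-fold product of $A$.
Morphisms extend in the same way.
For $A=\rN^*(X)$ this is the ordinary tensor product.

\subsection{The total power operation}\label{ss:power}

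Let $G=\{0,\dots,p-1\}$ be the additive group of $\F$.
Its generator $1$ is written $\rho$ in the group algebra.
Let $\mathrm EG$ be the simplicial set of finite sequences in $G$, and put
\[
\cC=\rN_*(\mathrm EG),\qquad E=\rN^*(\mathrm EG),\qquad B=E^G,\qquad H=\rH^*(B).
\]

The component $\cE(J)$ of the Barratt--Eccles operad at a finite set $J$ is the normalized chain complex of sequences of total orders of $J$.
The standard order $e\in\cE(\{1,2\})$ is an associative operation, so an $\cE$-algebra $\phi\colon\cE\to\End(A)$ is in particular a dg algebra.
Berger and Fresse \cite{BF04} give an explicit natural $\cE$-algebra structure on $\rN^*(X)$ in which $e$ is the cup product.

Sending $g$ to the translate by $g$ of the standard order of $G$ defines a degree zero cocycle
\[
\Psi_1\in\Hom_G(\cC,\cE(G))=(E\hot\cE(G))^G.
\]
For a cocycle $a\in A$ of degree $n$ the tensor $a^{\ot p}$ is $G$-invariant, so we obtain a cocycle of degree $pn$,
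\begin{equation}\label{e:Psi}
\Psi(a)=(-1)^{\binom p2\binom n2}\,\phi\Psi_1(a^{\ot p})\in B\hot A.
\end{equation}
Its class is the \emph{total power} of $a$.

We use the classical description of this class for simplicial cochains \cite[Ch.~VII]{SE62}, \cite{May70}.
If $p=2$, then $B=H=\mathbb F_2[u]$ and $[\Psi(a)]=\sum_su^{n-s}\ot\Sq^s[a]$.
If $p$ is odd, then
\begin{equation}\label{e:classical}
[\Psi(a)]=\lambda^n\sum_{s\ge0}(-1)^s\Big(v^{(n-2s)m}\ot P^s[a]+\kappa\,uv^{(n-2s)m-1}\ot\beta P^s[a]\Big).
\end{equation}
Here $\lambda,\kappa\in\F^\times$ are independent of $n$ and $s$.
Terms with a negative exponent are omitted, and the corresponding operations vanish on $[a]$.

For odd $p$, let $\cW$ be the minimal resolution of $G$, with generators $e_i$.
The map $\iota\colon\cW\to\cC$ of \cite{KM21} is given by
\begin{align*}
\iota(e_{2j})&=\sum(0,g_1,g_1+1,\dots,g_j,g_j+1),\\
\iota(e_{2j+1})&=\sum(0,1,g_1,g_1+1,\dots,g_j,g_j+1),
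\end{align*}
with sums over $g_1,\dots,g_j\in G$, and $\psi_i=\phi\Psi_1\iota(e_i)$.
Its dual is a projection $\iota^*\colon B\to H$.
We choose the generators $u,v$ dual to $e_1,e_2$, with signs such that
\begin{equation}\label{e:psi}
(\iota^*\ot\id)\Psi(a)=(-1)^{m\binom n2}\sum_iw_i\ot\psi_i(a^{\ot p}).
\end{equation}

\section{Cartan towers}\label{s:towers}

In this section $p$ is odd.

\subsection{Definition}\label{ss:towers}

For a dg algebra $A$, let $\cS(A)$ be the vector space with one basis element $\{a\}$, of degree $pn$, for each $n$ and each $n$-cocycle $a$.
It is a dg algebra with zero differential and product $\{a\}\{b\}=\{ab\}$.
We omit the braces in arguments of maps.

\begin{definition*}
A \emph{Cartan tower} of height $\ell\le\infty$ with coefficients in $T$ is a sequence of natural maps
\[
\zeta^{(k)}\colon\cS(A)^{\ot k}\to T\hot A,\qquad 1\le k\le\ell,
\]
of degree $1-k$ that satisfy \eqref{e:morphism} for $k\le\ell$.
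\end{definition*}

The first equation says that $\zeta^{(1)}(a)$ is a cocycle.
The next two are
\begin{align*}
\delta\zeta^{(2)}(a,b)={}&\zeta^{(1)}(ab)-\zeta^{(1)}(a)\zeta^{(1)}(b),\\
\delta\zeta^{(3)}(a,b,c)={}&\zeta^{(2)}(ab,c)-\zeta^{(2)}(a,bc)+\zeta^{(2)}(a,b)\zeta^{(1)}(c)\\
&-(-1)^{|a|}\zeta^{(1)}(a)\zeta^{(2)}(b,c)-\mu_3\big(\zeta^{(1)}(a),\zeta^{(1)}(b),\zeta^{(1)}(c)\big).
\end{align*}

\subsection{A model for the cyclic group}\label{ss:model}

Let $x$ be a generator of the augmentation ideal of $\F G$, so that $\F G=\F[x]/(x^p)$.
The assignment
\[
(g_0,\dots,g_i)\mapsto[\rho^{g_1-g_0}-1|\cdots|\rho^{g_i-g_{i-1}}-1]
\]
identifies the coinvariants $\cC_G$ with the normalized bar complex.
This has the basis $[x^{n_1}|\cdots|x^{n_i}]$ with $0<n_l<p$.
We give such an element \emph{weight} $\sum n_l$.
The dual algebra $B$ is then graded by weight, and $u,v$ have weights $1,p$.

\begin{proposition}\label{p:model}
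There is an $A_\infty$-structure $H_\infty$ on $H$ and an explicit weight preserving $A_\infty$-morphism $f\colon B\to H_\infty$ with the following properties.
\begin{enumerate}
\item The map $f_1$ induces the identity in cohomology. If $x=\rho-1$, then $f_1=\iota^*$.
\item The operation $\mu_2$ is the product of $H$, and $\mu_k=0$ for $k\ne2,p$.
\item The operation $\mu_p$ vanishes if some argument has even degree, and it sends $(uv^{j_1},\dots,uv^{j_p})$ to a nonzero multiple of $v^{1+j_1+\dots+j_p}$. If $x=\rho-1$, the multiple is a sign.
\end{enumerate}
\end{proposition}

The formulas and the proof are in Section~\ref{s:postponed}.
We take $x=\rho-1$ except in Section~\ref{s:strict}.

\subsection{The operadic homotopies}

Let $J_k=\{1,\dots,k\}\times G$, with $G$ acting on the second factor, and let
\[
L_k=\Hom_G(\cC,\cE(J_k))=(E\hot\cE(J_k))^G.
\]
The cup product of $E$ and the operation $e$ give associative products $L_k\ot L_l\to L_{k+l}$.
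For $1\le j\le k$, let $D_j\colon L_k\to L_{k+1}$ substitute $e$ into each input $(j,g)$.
The two new inputs are called $(j,g)$ and $(j+1,g)$, and the later ones are renumbered.
Put $D=\sum_j(-1)^{j-1}D_j$.
It commutes with the differential $d$.
Associativity of $e$ gives $D_jD_i=D_iD_{j-1}$ for $i<j$, so $D^2=0$.
Also
\[
D(\alpha\alpha')=D(\alpha)\alpha'+(-1)^k\alpha D(\alpha')\qquad\text{for }\alpha\in L_k.
\]

Let $o_g$ be the translate by $g$ of the lexicographic order of $J_k$, and let $*$ denote concatenation of sequences.
Starting from $\Psi_1$, define for $k\ge2$
\begin{equation}\label{e:recursion}
\begin{split}
O_k&=D\Psi_{k-1}+\sum_{j=1}^{k-1}(-1)^j\,\Psi_j\Psi_{k-j},\\
\Psi_k(g_0,\dots,g_i)&=\sum_{l=0}^i(-1)^{l(k-1)}\,(o_{g_0},\dots,o_{g_l})*O_k(g_l,\dots,g_i).
\end{split}
\end{equation}
The second formula is equivariant and vanishes on degenerate sequences.
It therefore defines an element $\Psi_k\in L_k$ of degree $1-k$.

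\begin{lemma}\label{l:operadic}
We have $d\Psi_k=O_k$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Put $O_1=0$ and assume the claim below $k$.
Then
\[
dO_k=DO_{k-1}+\sum_j\big((-1)^jO_j\Psi_{k-j}-\Psi_jO_{k-j}\big).
\]
The terms containing $D$ cancel, by $D^2=0$ and the product rule for $D$.
Each product $\Psi_a\Psi_b\Psi_c$ occurs twice, with signs $(-1)^b$ and $-(-1)^b$.
Hence $dO_k=0$, that is, $\partial O_k=(-1)^kO_k\partial$.
This remains true if the boundary on the left is the augmented one, since $O_2(g)$ is a difference of two vertices.

For the augmented boundary we have
$\partial(y*y')=\partial y*y'-(-1)^{\dim y}\,y*\partial y'$.
Apply this to \eqref{e:recursion}.
The terms that omit some $g_j$ with $j\ne l$ add up to $(-1)^{k-1}\Psi_k\partial(g_0,\dots,g_i)$.
The terms that omit one of the two copies of $g_l$ give $A_l-A_{l+1}$, where
\[
A_l=(-1)^{lk}(o_{g_0},\dots,o_{g_{l-1}})*O_k(g_l,\dots,g_i),\qquad A_{i+1}=0.
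\]
Their sum is $A_0=O_k(g_0,\dots,g_i)$.
\end{proof}

\subsection{Main construction}

\begin{proof}[Proof of Theorem~\ref{t:tower}(1)]
For cocycles $a_1,\dots,a_k$ of degrees $n_1,\dots,n_k$ in an $\cE$-algebra $A$, put
\[
\Psi^{(k)}(a_1,\dots,a_k)=(-1)^{m\sum_j\binom{n_j}2}\,\phi\Psi_k(a_1^{\ot p}\ot\dots\ot a_k^{\ot p})\in B\hot A.
\]
Interleaving $a_j^{\ot p}$ with $a_{j+1}^{\ot p}$ produces the sign $(-1)^{mn_jn_{j+1}}$.
The prefactor accounts for it, because $\binom{n+n'}2=\binom n2+\binom{n'}2+nn'$.
Thus $D_j\Psi_{k-1}$ evaluates to $\Psi^{(k-1)}(\dots,a_ja_{j+1},\dots)$.
The product $\Psi_j\Psi_{k-j}$ evaluates to $\mu_2(\Psi^{(j)}\ot\Psi^{(k-j)})$.
So Lemma~\ref{l:operadic} becomes \eqref{e:morphism}, and the $\Psi^{(k)}$ form a Cartan tower with coefficients in $B$.

Composing with $f\ot\id$ by \eqref{e:composition} gives the tower
\[
\zeta^{(k)}=\sum_{i_1+\dots+i_r=k}(-1)^\dagger\,(f\ot\id)_r\big(\Psi^{(i_1)}\ot\dots\ot\Psi^{(i_r)}\big)
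\]
with coefficients in $H_\infty$.
Its first term is \eqref{e:psi}.
The product $w_jw_l$ is $w_{j+l}$ if $jl$ is even and zero otherwise.
Hence the coefficient of $w_i$ in $\zeta^{(1)}(ab)-\zeta^{(1)}(a)\zeta^{(1)}(b)$ is $\pm C(i)(a,b)$.
Finally, $\mu_p$ does not occur in the first $p-1$ equations.
\end{proof}

\section{A multiplicative total power}\label{s:total}

In this section $p$ is any prime.
We show that natural $p$-linear operations on simplicial cocycles can be concatenated.
The total power in degree $n$ will be the $n$-th power of the one in degree~$1$.

\subsection{Coordinates on cocycles}

For $1\le i\le q$, let $t_i$ be the $1$-cocycle on $\Delta^q$ that is $1$ on the edges $(j,j')$ with $j<i\le j'$ and $0$ on the others.
For $I=\{i_1<\dots<i_n\}$ put $t_I=t_{i_1}\cdots t_{i_n}$.
Its value on $(j_0,\dots,j_n)$ is $1$ if $j_{l-1}<i_l\le j_l$ for all $l$, and $0$ otherwise.

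For $a\in\rZ^n(X)$ and $\sigma\in X_q$ define
\[
a_\sigma\langle I\rangle=\sum_{r_1,\dots,r_n\in\{0,1\}}(-1)^{r_1+\dots+r_n}\,(\sigma^*a)(0,i_1-r_1,\dots,i_n-r_n).
\]
Summing first over $r_n$, then over $r_{n-1}$, and so on, shows that this functional is $1$ on $t_I$ and $0$ on every other $t_{I'}$.
Since $\dim\rZ^n(\Delta^q)=\binom qn$, the $t_I$ form a basis and
\[
\sigma^*a=\sum_Ia_\sigma\langle I\rangle\,t_I.
\]
We have $t_it_j=0$ for $i\ge j$.
Therefore, if $a$ and $b$ have degrees $n$ and $n'$,
\begin{equation}\label{e:coord product}
(ab)_\sigma\langle i_1,\dots,i_{n+n'}\rangle=a_\sigma\langle i_1,\dots,i_n\rangle\,b_\sigma\langle i_{n+1},\dots,i_{n+n'}\rangle.
\end{equation}
A monotone map $\theta\colon[q']\to[q]$ pulls $t_i$ back to $t_j$ if $\theta(j-1)<i\le\theta(j)$, and to $0$ if there is no such $j$.
Therefore
\begin{equation}\label{e:coord natural}
a_{\sigma\theta}\langle j_1,\dots,j_n\rangle=\sum_{\theta(j_l-1)<i_l\le\theta(j_l)}a_\sigma\langle i_1,\dots,i_n\rangle.
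\end{equation}

\subsection{An algebra of operations}

Let $M$ be the free associative algebra on letters $[S]$ of degree $1$, one for each nonempty subset $S\subseteq G$, with differential
\[
d[S]=-\sum[S'][S''].
\]
The sum is over ordered partitions of $S$ into two nonempty parts.
Permutations of $G$ act on $M$ by dg algebra automorphisms.

For a word $w=[S_1]\cdots[S_q]$ put $I_g(w)=\{i: g\in S_i\}$.
Let $M_n$ be the subcomplex spanned by the words for which every $I_g(w)$ has $n$ elements.
It lies in degrees $n$ through $pn$.
A word $w\in M_n$ of degree $q$ acts on $p$ cocycles of degree $n$ by
\[
w(a_0,\dots,a_{p-1})(\sigma)=\prod_{g\in G}(a_g)_\sigma\langle I_g(w)\rangle,\qquad\sigma\in X_q.
\]

The words of degree $pn$ in $M_n$ are sequences of singletons.
Define $\sgn\colon M_n\to\F$ on them by $\sgn(w)=(-1)^{\mathrm{inv}(w)+\binom p2\binom n2}$, where $\mathrm{inv}$ counts inversions, and let it vanish in other degrees.
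With $\omega=[0][1]\cdots[p-1]$ we have $\sgn(\omega^n)=1$.

\begin{lemma}\label{l:words}
Let $n,n'\ge1$.
\begin{enumerate}
\item The action identifies $M_n$ with the complex of natural $p$-linear maps $\rZ^n(X)^p\to\rN^*(X)$.
\item For $w\in M_n$ and $w'\in M_{n'}$,
\[
(ww')(a_0b_0,\dots,a_{p-1}b_{p-1})=w(a_0,\dots,a_{p-1})\,w'(b_0,\dots,b_{p-1}).
\]
\item The map $\sgn$ is a $G$-invariant quasi-isomorphism from $M_n$ to $\F$ placed in degree $pn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every position belongs to some $I_g(w)$, so \eqref{e:coord natural} shows that $w(a_0,\dots,a_{p-1})$ vanishes on degenerate simplices.
Conversely, a natural $p$-linear map to $\rN^q$ is determined by its values at the tuples $(t_{I_g})_{g\in G}$ on the top simplex of $\Delta^q$.
If some $j$ lies in no $I_g$, the tuple is pulled back along the collapse of the edge $(j-1,j)$, and the value is zero.
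The remaining tuples correspond to the words.
So the action is bijective.

To compare differentials, temporarily allow the letter $[\emptyset]$.
By \eqref{e:coord natural}, evaluating $w$ on the first or last face of a $(q+1)$-simplex amounts to evaluating $[\emptyset]w$ or $w[\emptyset]$ on that simplex.
Evaluating on the $j$-th face, for $1\le j\le q$, amounts to replacing $[S_j]$ by the sum of all $[S'][S'']$ with $S'\sqcup S''=S_j$.
In the alternating sum the words containing $[\emptyset]$ cancel in pairs, and $dw$ remains.

(2) Apply \eqref{e:coord product}, and then \eqref{e:coord natural} to the front and back faces.

(3) Apart from the base point, the $q$-simplices of $S^n=\Delta^n/\partial\Delta^n$ are the surjections $[q]\to[n]$, each determined by its set of $n$ jumps.
So the words of $M_n$ are the nondegenerate simplices of $(S^n)^{\wedge p}$ other than the base point.
An inner face merges two adjacent letters if they are disjoint, and all other faces are the base point.
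Thus $M_n$ is the reduced cochain complex of $(S^n)^{\wedge p}$, and its cohomology is a line in degree $pn$.
The functional $\sgn$ is nonzero, and it kills coboundaries because $d[\{g,g'\}]=-[g][g']-[g'][g]$.
Finally, the $p$-group $G$ acts trivially on any line over $\F$.
\end{proof}

\subsection{The construction}\label{ss:construction}

By Lemma~\ref{l:words}(1), restricting $(-1)^{\binom p2\binom n2}\phi\Psi_1$ to cocycles of degree $n$ gives a cocycle
\[
V_n\in(E\ot M_n)^G
\]
of degree $pn$, with $V_n(a,\dots,a)=\Psi(a)$.
Here we use that a cyclic permutation of $p$ elements of equal degree has Koszul sign $1$ in $\F$.
The $p$-fold cup product is the word $[0]^n\cdots[p-1]^n$.
Evaluating at the vertex $0$ of $\mathrm EG$ therefore shows that $(\id\ot\sgn)V_n=1\in B^0$.

The group $\Gamma=\F^\times$ acts on $G$ by multiplication, hence on $E$, on $M$, and on $(E\ot M)^G$.
Let $\chi(c)$ be the sign of the permutation of $G$ given by $c\in\Gamma$.
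For odd $p$ a generator of $\Gamma$ acts as a $(p-1)$-cycle, so $\chi(c)=c^m$.
Put
\[
U=\frac1{p-1}\sum_{c\in\Gamma}\chi(c)\;c\cdot V_1.
\]
This is a cocycle with $c\cdot U=\chi(c)U$ and $(\id\ot\sgn)U=1$.
The averaging is needed only in Section~\ref{s:strict}.
Taking powers in the dg algebra $(E\ot M)^G$, we define
\begin{equation}\label{e:P}
\sP(a)=U^n(a,\dots,a)\in B\ot\rN^*(X),\qquad a\in\rZ^n(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:total}]
Since $U^{n+n'}=U^nU^{n'}$, Lemma~\ref{l:words}(2) gives $\sP(ab)=\sP(a)\sP(b)$.

The value of $U$ at the vertex $0$ is cohomologous to $\omega$ in $M_1$, so that of $U^n$ is cohomologous to $\omega^n$.
Hence $(\id\ot\sgn)U^n=1=(\id\ot\sgn)V_n$.
The complex $E$ consists of free $G$-modules, and the kernel of $\sgn$ is bounded and acyclic.
So $\id\ot\sgn\colon(E\ot M_n)^G\to B$ is a quasi-isomorphism up to a shift.
It follows that $U^n-V_n$ is a coboundary, and therefore $\sP(a)-\Psi(a)$ is a natural coboundary.

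If $p=2$, then $B=\mathbb F_2[u]$ has zero differential.
Writing $\sP(a)=\sum_su^{n-s}\ot\mathsf{Sq}^s(a)$ defines representatives of the squares, and multiplicativity is their Cartan formula.
We compute them next.
\end{proof}

\subsection{The even prime}

For $p=2$, the value of $U$ on a vertex $g$ is $[g][g+1]$.
The cocycle condition forces its value on a nondegenerate edge to be $[G]$, and it vanishes in higher dimensions.
The value of $U^n$ on the simplex $(0,1,0,\dots)$ of dimension $n-s$ is thus a sum of $\binom ns$ words, one for each choice of the $s$ factors evaluated on vertices.
If the $l$-th of these is the $j$-th factor, it equals $[g][g+1]$ with $g\equiv j-l$, and it occupies positions $j+l-1$ and $j+l$.
So $[0]$ always sits in an odd position and $[1]$ in an even one.
We obtain
\begin{equation}\label{e:squares}
\mathsf{Sq}^s(a)(\sigma)=\sum_{Y}a_\sigma\langle Y^c\cup Y_{\mathrm{odd}}\rangle\;a_\sigma\langle Y^c\cup Y_{\mathrm{even}}\rangle.
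\end{equation}
Here $Y$ runs over the unions of $s$ disjoint pairs $\{i,i+1\}$ in $\{1,\dots,n+s\}$, and $Y^c$ is the complement of $Y$.

For example, if $n=2$ then
\[
\mathsf{Sq}^1(a)=a\langle12\rangle a\langle13\rangle+a\langle13\rangle a\langle23\rangle,
\qquad
\mathsf{Sq}^2(a)=a\langle13\rangle a\langle24\rangle.
\]
The top square is cohomologous to $a^2$ but in general differs from it.
This is to be expected, since $abab\ne aabb$.

\section{Strict formulas at odd primes}\label{s:strict}

From now on $p$ is odd.
We lift $\sP$ to a free algebra of coefficients, on which an $A_\infty$-morphism can be replaced by a strict one.

\subsection{Strictification}

In this section algebras need not have units, and they carry a second grading $F=\bigoplus_{n\ge1}F_n$ preserved by all structure maps and morphisms.
The following lemma is standard.

\begin{lemma}\label{l:strictify}
Let $F$ be a dg algebra that is free, as an algebra, on bihomogeneous generators.
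For every $A_\infty$-morphism $f'\colon F\to T$ to a dg algebra, there is a dg algebra map $h\colon F\to T$ inducing the same map as $f'_1$ in cohomology.
\end{lemma}

\begin{proof}
The bar-cobar counit $\pi\colon\Omega\mathrm BF\to F$ is a quasi-isomorphism \cite[\S2.3]{LV12}, with a canonical section $j$ as a map of complexes.
The morphism $f'$ corresponds to a dg algebra map $\hat f\colon\Omega\mathrm BF\to T$ with $\hat fj=f'_1$.

We construct a dg algebra section $\alpha$ of $\pi$ by induction on $n$.
By freeness, the values of $\alpha$ on $F_1,\dots,F_{n-1}$ extend uniquely and multiplicatively to the subcomplex of decomposables of $F_n$.
The extension is a chain map, and there $\alpha-j$ takes values in the acyclic complex $\ker\pi$.
Over a field, a chain map from a subcomplex to an acyclic complex extends to the whole complex.
Extending $\alpha-j$ defines $\alpha$ on $F_n$.
The sections $\alpha$ and $j$ agree in cohomology, so $h=\hat f\alpha$ works.
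\end{proof}

\subsection{A free algebra of coefficients}

For a $\Gamma$-module $W$, let $W^{(n)}$ be the eigenspace of the character $\chi^n$.
Inside the tensor algebra of $E$ consider the dg subalgebras
\[
\widetilde F=\bigoplus_{n\ge1}(E^{\ot n})^G,
\qquad
F=\bigoplus_{n\ge1}\big((E^{\ot n})^G\big)^{(n)}.
\]

\begin{lemma}\label{l:free}
The algebra $F$ is free on bihomogeneous generators.
\end{lemma}

\begin{proof}
The $G$-orbit of an $n$-tuple of simplices of $\mathrm EG$ is specified by the $n$ individual orbits and the $n-1$ differences between consecutive initial vertices.
Writing $\Fun(G)$ for the functions on $G$, we get a $\Gamma$-equivariant isomorphism of graded vector spaces
\[
(E^{\ot n})^G\cong B\ot\Fun(G)\ot B\ot\dots\ot\Fun(G)\ot B.
\]
The product concatenates two such tensors and puts the constant function $1$ between them.
Let $\Fun_0(G)$ be the functions vanishing at $0$, a $\Gamma$-stable complement to the constants.
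Then $\widetilde F$ is free on the $\Gamma$-stable subspace $\bigoplus_nB\ot(\Fun_0(G)\ot B)^{\ot n-1}$.

Twist the action of $\Gamma$ on $\widetilde F_n$ by $\chi^n$, so that $F$ becomes the algebra of invariants.
All characters of $\Gamma$ take values in $\F$, so we can choose free generators that are eigenvectors.
Then $F$ has as a basis the words in these generators with trivial total character.
Each factors uniquely into invariant words that have no proper nonempty invariant initial segment.
These words generate $F$ freely.
\end{proof}

Let $\widetilde U^n\in(E^{\ot n}\ot M_n)^G$ be the $n$-th power of $U$, formed with the tensor product on $E$ in place of the cup product.
It is a cocycle on which $\Gamma$ acts by $\chi^n$.
Evaluation at $(a,\dots,a)$ is invariant under all permutations of $G$, so we obtain cocycles
\[
\widetilde\sP(a)=\widetilde U^n(a,\dots,a)\in F_n\ot\rN^*(X).
\]
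By Lemma~\ref{l:words}(2) they satisfy $\widetilde\sP(ab)=\widetilde\sP(a)\widetilde\sP(b)$.
The cup product of $E$ defines a dg algebra map $F\to\bigoplus_nB^{(n)}$ that takes $\widetilde\sP$ to $\sP$.

\subsection{The representatives}

\begin{proof}[Proof of Theorem~\ref{t:range}(1)]
Apply Proposition~\ref{p:model} with $x=\sum_{c\in\Gamma}c^{-1}\rho^c$.
This element lies in the augmentation ideal and is congruent to $1-\rho$ modulo its square, so it is a generator.
An element $c\in\Gamma$ multiplies it by $c$.
Hence $B^{(n)}$ and $H^{(n)}$ are the parts of weight congruent to $nm$ modulo $p-1$, and $f$ restricts to an $A_\infty$-morphism
\[
\bigoplus_{n\ge1}B^{(n)}\to\bigoplus_{n\ge1}H_\infty^{(n)}.
\]

The classes $v^j$ and $uv^{j-1}$ have weight congruent to $j$.
So $H^{(n)}$ has as a basis the classes $v^{(n-2s)m}$ and $uv^{(n-2s)m-1}$ with $s\in\mathbb Z$ and non-negative exponent.
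In particular, its odd classes have degree at least $2m-1=p-2$.
Every value of $\mu_p$ on $\bigoplus_nH^{(n)}$ therefore has degree at least
\[
p(p-2)+2-p=(p-1)(p-2).
\]
Let $T$ be the quotient of $\bigoplus_nH_\infty^{(n)}$ by the classes of degree at least $(p-1)(p-2)$.
These classes form an ideal for $\mu_2$ and $\mu_p$, and $T$ is an ordinary graded algebra.

By Lemmas~\ref{l:strictify} and~\ref{l:free}, the composite $F\to\bigoplus_nB^{(n)}\to T$ can be replaced by a dg algebra map $h$ with the same effect in cohomology.
Then
\[
\mathsf D(a)=(h\ot\id)\,\widetilde\sP(a)\in T_n\ot\rN^*(X)
\]
is a natural cocycle with $\mathsf D(ab)=\mathsf D(a)\mathsf D(b)$.
Its class is the truncation of \eqref{e:classical}.
Its coefficients with $s<0$ vanish, because $M_n$ is zero below degree $n$.

Call $i=(n-2s)(p-1)-\epsilon$ the \emph{index} of $\beta^\epsilon P^s$ in degree $n$.
If $i<0$, represent the operation by zero.
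If $0\le i<(p-1)(p-2)$, define its representative by equating $\mathsf D(a)$ with the right side of \eqref{e:classical}.
For larger $i$, do the same with $(f_1\ot\id)\sP(a)$.

In each term on the right of \eqref{e:cartan}, the two indices add up to the index $i$ on the left, and the term vanishes if either is negative.
Comparing coefficients in $\mathsf D(ab)=\mathsf D(a)\mathsf D(b)$ thus gives \eqref{e:cartan} whenever $i<(p-1)(p-2)$.
This inequality is equivalent to $n\le2s+\epsilon+p-3$.

It remains to treat $s=0$.
Our representatives are homogeneous polynomials of degree $p$, so they commute with multiplication by scalars.
Two representatives of $P^0$, or of $\beta$, with this property are equal.
Indeed, in degree $n$ they differ by $\delta\eta$ for a cochain $\eta$ on $K_n$ of degree at most $n$.
After averaging over $\Gamma$, we may assume that $\eta$ also commutes with scalars.
Now $K_n$ has a single simplex in each dimension below $n$, and $(K_n)_n=\F$.
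So $\eta$ is zero or a multiple of $\gamma_n$, and $\delta\eta=0$.

Our representative of $P^0$ is therefore the identity.
Our representative of $\beta$ is $a\mapsto\delta\hat a/p$, where $\hat a$ is the pointwise Teichm\"uller lift of $a$ to $\mathbb Z/p^2$.
It is a derivation because $\widehat{ab}=\hat a\hat b$.
\end{proof}

Unlike \eqref{e:P}, these representatives are not given by a closed formula.
In each degree they are computed by the finite linear algebra of Lemma~\ref{l:strictify}.

\section{The obstruction}\label{s:obstruction}

\subsection{Chains on Eilenberg--MacLane complexes}

The cup product gives associative maps $K_n\times K_{n'}\to K_{n+n'}$.
Together with the shuffle map $\mathrm{EZ}$, they make $\bigoplus_{n\ge1}\rN_*(K_n)$ a dg algebra.
Let $\tau$ be a variable of degree $p$, and consider the subalgebra
\[
R=\bigoplus_{n\ge1}\tau^n\ot\rN_*(K_n)
\]
of the tensor product with $\F[\tau]$.
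We suppress $\tau^n$ from the notation, since it only affects degrees and signs.
A chain $y\in\rN_q(K_n)$ has degree $pn-q$ in $R$.
We call $q-n$ its \emph{stem}.
Degree and stem have the same parity.

\begin{lemma}\label{l:transfer}
A Cartan tower of height $\ell$ for simplicial cochains, with coefficients in $T$, gives maps $\varphi_k\colon R^{\ot k}\to T$ of degree $1-k$ that satisfy \eqref{e:morphism} for $k\le\ell$.
For $y\in\rN_*(K_n)$ we have $\varphi_1(y)=\langle\zeta^{(1)}(\gamma_n),y\rangle$.
\end{lemma}

\begin{proof}
On $K=K_{n_1}\times\dots\times K_{n_k}$, let $a_j$ be the pullback of $\gamma_{n_j}$.
Given $y_j\in\rN_*(K_{n_j})$, move the symbols $\tau^{n_j}$ to the left by the Koszul rule and replace them by the elements $\{a_j\}$, which have the same degrees.
Then pair $\zeta^{(k)}(a_1,\dots,a_k)\in T\ot\rN^*(K)$ with $\mathrm{EZ}(y_1\ot\dots\ot y_k)$.
This defines $\varphi_k(y_1,\dots,y_k)$.

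Apply the same procedure to the $k$-th equation of the tower.
The differential of $T\ot\rN^*(K)$ gives the terms $\mu_1\varphi_k$ and $\varphi_kd$.
A term containing $a_ja_{j+1}$ gives the term containing $y_jy_{j+1}$, by naturality of the tower and naturality and associativity of $\mathrm{EZ}$.
A term $\mu_r(\zeta^{(i_1)}\ot\dots\ot\zeta^{(i_r)})$ involves the cup product of cochains pulled back from consecutive blocks of factors of $K$.
This is their Alexander--Whitney cross product.
Since $\mathrm{AW}\circ\mathrm{EZ}=\id$ on normalized chains, the term gives $\mu_r(\varphi_{i_1}\ot\dots\ot\varphi_{i_r})$.
All signs introduced are those of the Koszul rule, so the result is \eqref{e:morphism}.
\end{proof}

\subsection{A Massey product}

\begin{lemma}\label{l:system}
There are chains $y_j\in\rN_{3j-1}(K_j)$, for $1\le j\le p-1$, such that $\langle\beta\gamma_1,y_1\rangle\ne0$ and, in $R$,
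\[
dy_j=\sum_{i=1}^{j-1}y_iy_{j-i}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ act on each $K_n$ by scalar multiplication.
Let $R'\subseteq R$ be the direct summand on which $c_*y=cy$ for all $c\in\Gamma$.
It is a subalgebra, since $c_*(yy')=(c_*y)y'$.

We claim that $R'$ has no homology in $\rN_{3j-2}(K_j)$ for $2\le j\le p-1$.
By \S\ref{ss:natural}, the space $\rH^{3j-2}(K_j)$ is spanned by classes $\theta\gamma_j$ and by products of two such classes, since a product of three has degree at least $3j$.
On products of two, $c$ acts by $c^2$, which is a different character because $p$ is odd.
For a single class, $\theta$ has degree $2j-2$, and the Steenrod algebra vanishes in degrees $2$ through $2p-3$.
This proves the claim.

As $c^*\beta\gamma_1=c\,\beta\gamma_1$, we can choose a cycle $y_1$ in $R'$ on which $\beta\gamma_1$ is nonzero.
Suppose that $y_1,\dots,y_{j-1}\in R'$ have been chosen.
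They have odd degree, so the Leibniz rule shows that $\sum_iy_iy_{j-i}\in\rN_{3j-2}(K_j)$ is a cycle.
By the claim it bounds in $R'$.
\end{proof}

The same computation shows that
\[
z=\sum_{j=1}^{p-1}y_jy_{p-j}\in\rN_{3p-2}(K_p)
\]
is a cycle.

\begin{lemma}\label{l:massey}
Let $T$ be $H_\infty$, or $H$ with $\mu_p=0$.
If $\varphi_k\colon R^{\ot k}\to T$ satisfy \eqref{e:morphism} for $k\le p$, then
\[
\varphi_1(z)=\pm\mu_p\big(\varphi_1(y_1),\dots,\varphi_1(y_1)\big).
\]
\end{lemma}

\begin{proof}
In the bar construction of $R$, let $\Xi$ be the sum of all words $[y_{j_1}|\cdots|y_{j_k}]$ with $k\ge2$ and $j_1+\dots+j_k=p$.
The suspensions of the $y_j$ have even degree.
By Lemma~\ref{l:system}, the words of length at least two in the differential of $\Xi$ cancel, which leaves $-[z]$.

The image of $\Xi$ in the bar construction of $T$ is a sum of words of length at most $p$ in classes of odd degree.
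Its part of length $p$ is $[\varphi_1(y_1)|\cdots|\varphi_1(y_1)]$.
The operation $\mu_2$ vanishes on pairs of odd classes, and the only other operation is $\mu_p$.
Applying the first $p$ equations to $\Xi$ gives the result.
\end{proof}

\begin{proposition}\label{p:detect}
We have $\langle P^1\gamma_p,z\rangle\ne0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:transfer} to the tower of Theorem~\ref{t:tower}(1).
By \eqref{e:classical}, and up to nonzero scalars,
\[
\varphi_1(y_1)=\langle\beta\gamma_1,y_1\rangle\,uv^{m-1},
\qquad
\varphi_1(z)=\langle P^1\gamma_p,z\rangle\,v^{(p-2)m}.
\]
By Proposition~\ref{p:model}(3), we have $\mu_p(uv^{m-1},\dots,uv^{m-1})\ne0$.
Now use Lemma~\ref{l:massey}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{t:tower}(2)]
For a tower of height $p$ with coefficients in $H$, Lemmas~\ref{l:transfer} and~\ref{l:massey} give $\varphi_1(z)=0$.
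If its first term represents \eqref{e:classical}, this contradicts Proposition~\ref{p:detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(2)]
Let $s\ge1$ and $n\ge2s+\epsilon+p-2$.
Suppose that some representatives satisfy the formula for $\beta^\epsilon P^s$ strictly in total degree $n$.

The operations $P^j$ and $\beta P^j$ have pairwise distinct degrees.
For a homogeneous chain $y\in\rN_*(K_r)$, let $\Theta(y)=\langle\theta(\gamma_r),y\rangle$ if one of them has degree equal to the stem of $y$, where $\theta$ is its chosen representative.
Otherwise let $\Theta(y)=0$.
Pair the strict formula with a shuffle product and use $\mathrm{AW}\circ\mathrm{EZ}=\id$.
At most one term on the right survives, and we get
\begin{equation}\label{e:Theta}
\Theta(yy')=\pm\Theta(y)\,\Theta(y')
\end{equation}
whenever $yy'$ is a chain on $K_n$ of stem $2s(p-1)+\epsilon$.

By Proposition~\ref{p:detect}, there is a $j$ with $\Theta(y_jy_{p-j})\ne0$.
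For $2\le i\le p-1$ the stem $2i-1$ of $y_i$ lies between $3$ and $2p-3$, so $\Theta(y_i)=0$.
Since $p\ge3$, at least one of $\Theta(y_j)$ and $\Theta(y_{p-j})$ is zero.

If $n=p$, then $(s,\epsilon)=(1,0)$, and this already contradicts \eqref{e:Theta}.
Otherwise $r=n-p$ is positive and at least $2(s-1)+\epsilon$.
Then $\beta^\epsilon P^{s-1}\gamma_r\ne0$, as one sees on an external product of $s-1$ copies of $v$ and $r-2(s-1)$ copies of $u$.
Choose a cycle $y$ on $K_r$ on which this class is nonzero.
Applying \eqref{e:Theta} to both bracketings of $y_jy_{p-j}y$ and of $yy_jy_{p-j}$ gives
\begin{align*}
\Theta(y_j)\,\Theta(y_{p-j}y)&=\pm\Theta(y_jy_{p-j})\,\Theta(y)\ne0,\\
\Theta(yy_j)\,\Theta(y_{p-j})&=\pm\Theta(y)\,\Theta(y_jy_{p-j})\ne0.
\end{align*}
So $\Theta(y_j)$ and $\Theta(y_{p-j})$ are both nonzero, a contradiction.
\end{proof}

\section{Postponed proof}\label{s:postponed}

We prove Proposition~\ref{p:model} by writing down the dual of $f$.
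The component $f_2$ plays the role of the homotopy $K_3$ of \cite{CM23}, and a generating series produces all components at once.

\subsection{Two series in the cobar construction}

Let $Q$ be the cobar construction of the bar complex of $\F[x]/(x^p)$.
It is the free nonunital algebra on the elements $[x^{n_1}|\cdots|x^{n_i}]$ with $i\ge1$, placed in dimension $i-1$, with
\[
d[r_1|\cdots|r_i]=\sum_{j=1}^{i-1}(-1)^{j-1}\Big([r_1|\cdots|r_j]\,[r_{j+1}|\cdots|r_i]-[r_1|\cdots|r_jr_{j+1}|\cdots|r_i]\Big).
\]
It is finite dimensional in each weight.
Up to the usual rescaling of generators by signs, its weightwise dual is the bar construction of $B^{>0}$.

For $n\ge1$ define operators on $Q$, both linear over right multiplication, by
\begin{align*}
\mathsf L_n\big([r_1|\cdots|r_i]\,w\big)&=[x^n|r_1|\cdots|r_i]\,w,\\
\mathsf M_n\big([r_1|\cdots|r_i]\,w\big)&=[x^nr_1|r_2|\cdots|r_i]\,w.
\end{align*}
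Then $\mathsf L_p=0$, $\mathsf M_n\mathsf L_{n'}=\mathsf L_{n+n'}$, and
\begin{equation}\label{e:dL}
d\,\mathsf L_nw=[x^n]\,w-\mathsf M_nw-\mathsf L_n\,dw.
\end{equation}
Let $\hbar$ be a central variable.
The equations
\begin{equation}\label{e:series}
\xi=[x]+\mathsf L_1\eta,
\qquad
\eta=\hbar\sum_{n=1}^{p-1}\mathsf L_n\big(\xi^{p-n}\big)
\end{equation}
determine series $\xi=\sum_{j\ge0}\xi_j\hbar^j$ and $\eta=\sum_{j\ge1}\eta_j\hbar^j$ recursively.
By induction, $\xi_j$ has dimension $2j$ and weight $pj+1$, and $\eta_j$ has dimension $2j-1$ and weight $pj$.

\begin{lemma}\label{l:series}
We have $d\xi=\xi\eta-\eta\xi$ and $d\eta=\hbar\,\xi^p-\eta^2$.
\end{lemma}

\begin{proof}
The second identity holds modulo $\hbar$.
Suppose that it holds modulo $\hbar^j$.
From \eqref{e:series} we have $\mathsf M_1\eta=\eta\xi-\hbar\,\mathsf L_1(\xi^p)$.
So \eqref{e:dL} gives, modulo $\hbar^j$,
\[
d\xi=[x]\eta-\mathsf M_1\eta-\mathsf L_1(\hbar\,\xi^p-\eta^2)
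=([x]+\mathsf L_1\eta)\eta-\eta\xi=\xi\eta-\eta\xi.
\]
Hence $d(\xi^r)=\xi^r\eta-\eta\xi^r$ modulo $\hbar^j$ for all $r$.

Put $A_n=([x^n]+\mathsf L_n\eta)\,\xi^{p-n}$.
Then $A_1=\xi^p$, $A_p=0$, and $\mathsf M_n(\xi^{p-n})=A_{n+1}$.
By \eqref{e:dL} again, modulo $\hbar^{j+1}$,
\begin{align*}
d\eta&=\hbar\sum_{n=1}^{p-1}\Big([x^n]\xi^{p-n}-\mathsf M_n(\xi^{p-n})-\mathsf L_n\big(\xi^{p-n}\eta-\eta\,\xi^{p-n}\big)\Big)\\
&=\hbar\sum_{n=1}^{p-1}(A_n-A_{n+1})-\eta^2=\hbar\,\xi^p-\eta^2.
\end{align*}
Both identities follow by induction on $j$.
\end{proof}

\subsection{Dualizing}

\begin{proof}[Proof of Proposition~\ref{p:model}]
Let $Q'$ be the free nonunital algebra on symbols $\xi_j$ and $\eta_j$, with the same dimensions and weights as above.
Give it the derivation $d$ defined by the identities of Lemma~\ref{l:series}.
Then $d^2=0$, since with graded commutators
\[
d^2\xi=[[\xi,\eta],\eta]+[\xi,\hbar\xi^p-\eta^2]=0,
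\qquad
d^2\eta=\hbar[\xi^p,\eta]-[\hbar\xi^p-\eta^2,\eta]=0.
\]
The lemma provides a weight preserving dg algebra map $Q'\to Q$.

Dualize weight by weight and adjoin strict units.
We obtain an $A_\infty$-algebra $H_\infty$, with one basis element in each non-negative degree, and an $A_\infty$-morphism $f\colon B\to H_\infty$.
Up to signs, $f_k$ is dual to the part of \eqref{e:series} made of products of $k$ generators.
The differential of $Q'$ consists of quadratic terms and the term $\hbar\xi^p$.
So only $\mu_2$ and $\mu_p$ are nonzero.
Moreover, $\mu_p$ vanishes unless all its arguments are odd, and it sends the basis elements of degrees $2j_1+1,\dots,2j_p+1$ to plus or minus the one of degree $2(1+j_1+\dots+j_p)$.

The linear parts of $\xi_j$ and $\eta_j$ in $Q$ are
\[
[x|x^{p-1}|x|\cdots|x^{p-1}|x]
\qquad\text{and}\qquad
[x^{p-1}|x|\cdots|x^{p-1}|x].
\]
If $x=\rho-1$, then $x^{p-1}=\sum_g(\rho^g-1)$, and these are the images of $\iota(e_{2j+1})$ and $\iota(e_{2j})$ in $\cC_G$.
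They thus form a basis of the homology in positive dimensions.
The same holds for any other generator $x$, by the algebra automorphism taking $\rho-1$ to $x$.

So $f_1$ is a quasi-isomorphism, and we use it to identify the underlying space of $H_\infty$ with $H$.
The second equation of \eqref{e:morphism} shows that $\mu_2$ is then the product of $H$.
The basis elements become nonzero multiples of the $w_i$.
If $x=\rho-1$, they become $\pm w_i$, and $f_1=\iota^*$.
\end{proof}

\end{document}
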